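\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bbm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tp}{\overset{\mathbb{P}}{\to}}
\newcommand{\Jto}{\overset{{\rm J_1}}{\Rightarrow}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\lit}{\lim_{t\to\infty}}
\newcommand{\osc}{{\rm osc}}

\title{Necessary and sufficient conditions for Gaussian functional limit theorems in a $G/G/\infty$ queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for the number of busy servers in a $G/G/\infty$ queue, with a nonrandom centering and a normalization, to converge in the $J_1$-topology to a continuous Gaussian process. Nothing is assumed beforehand about the interarrival times, the service times or their dependence. As a consequence, the moment of order $r>2/(1-\beta)$ required of the interarrival times by Iksanov, Jedidi and Bouzeffour can be replaced by a moment of any order $r>2$. Their question whether the second moment suffices has a negative answer, and we identify the service time distributions for which it does suffice.
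\end{abstract}

\section{Introduction}

Let $(\xi,\eta)$ be a random vector with positive, arbitrarily dependent components, and let $(\xi_k,\eta_k)_{k\in\mn}$ be its independent copies. Put $S_0:=0$, $S_k:=\xi_1+\ldots+\xi_k$ and
$$Z(t):=\sum_{k\geq 0}\1_{\{S_k\leq t<S_k+\eta_{k+1}\}},\quad t\geq 0.$$
If a customer enters a system with infinitely many servers at each time $S_k$ and stays for time $\eta_{k+1}$, then $Z(t)$ servers are busy at time $t$. We write $F$ for the distribution function of $\eta$ and set
$$\mu:=\E\xi\in(0,\infty],\qquad h(t):=1-F(t),\qquad a(t):=\int_0^t h(y)\,\dd y.$$
Weak convergence in the $J_1$-topology on the Skorokhod space $D:=D[0,\infty)$ is denoted by $\Jto$. For $\beta\in[0,1)$, $V_\beta$ is the continuous centered Gaussian process with $\E V_\beta(s)V_\beta(u)=u^{1-\beta}-(u-s)^{1-\beta}$ for $0\leq s\leq u$.

Suppose that $\mu<\infty$ and that
\begin{equation}\label{reg}
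h(t)\sim t^{-\beta}\ell(t),\quad t\to\infty
\end{equation}
for some $\beta\in[0,1)$ and some slowly varying $\ell$. Iksanov, Jedidi and Bouzeffour \cite[Theorem 1.1]{IJB} proved that then
\begin{equation}\label{random}
\frac{Z(ut)-\sum_{k\geq 0}h(ut-S_k)\1_{\{S_k\leq ut\}}}{\sqrt{\mu^{-1}a(t)}}~\Jto~V_\beta(u),\quad t\to\infty.
\end{equation}
Mikosch and Resnick \cite{MR} had asked when the centering here can be made nonrandom. Theorem 1.2 in \cite{IJB} states that
\begin{equation}\label{flt}
\frac{Z(ut)-\mu^{-1}a(ut)}{\sqrt{\mu^{-1}a(t)}}~\Jto~V_\beta(u),\quad t\to\infty
\end{equation}
if, in addition, $\E\xi^r<\infty$ for some $r>2/(1-\beta)$. The case of exponential $\xi$ independent of $\eta$ goes back to \cite{RR}. For the finite-dimensional distributions $\E\xi^2<\infty$ is enough \cite{IMM}, see also \cite{Kaplan}, and it is left open in \cite{IJB} whether $\E\xi^2<\infty$ is enough for \eqref{flt}. The later functional limit theorems known to us concern other regimes, namely $\mu=\infty$ in \cite{MV} and shot noise with eventually nondecreasing response functions in \cite{IR}.

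Our first result is a criterion for \eqref{flt}.

\begin{Theorem}\label{crit}
Assume that $\mu<\infty$ and that \eqref{reg} holds. Relation \eqref{flt} holds if, and only if,
\begin{equation}\label{tail}
\lit t\,\Prob\big\{a(\xi)>\sqrt{a(t)}\big\}=0
\end{equation}
and, in the case $\beta=0$, also
\begin{equation}\label{var}
\lit \E\min\big(\xi^2h(t),\,t\big)=0.
\end{equation}
These conditions remain necessary if $\mu^{-1}a(ut)$ in \eqref{flt} is replaced by any other nonrandom centering.
\end{Theorem}

Informally, a pause of length $x$ in the arrivals pushes $Z$ below its mean by about $\mu^{-1}a(x)$, and \eqref{tail} says that no pause in $[0,t]$ is visible on the scale $\sqrt{a(t)}$. A tail condition plays a similar role in the H\"older invariance principle of Ra\v{c}kauskas and Suquet \cite{RS}.

\begin{Corollary}\label{cor}
Assume that $\mu<\infty$ and that \eqref{reg} holds.

\noindent {\rm (a)} If $\E\xi^r<\infty$ for some $r>2$, then \eqref{flt} holds.

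\noindent {\rm (b)} If $\beta\in(0,1)$ and $\ell(t)\sim A(\log t)^\rho$ for some $A>0$ and $\rho\in\R$, then \eqref{flt} is equivalent to
$$\lim_{x\to\infty}x^2(\log x)^{\rho/(1-\beta)}\,\Prob\{\xi>x\}=0.$$

\noindent {\rm (c)} For a given $F$, relation \eqref{flt} holds for every $\xi$ with $\E\xi^2<\infty$ if, and only if, $h(t)^2=O(h(t^2))$ as $t\to\infty$.
\end{Corollary}

Thus the answer to the question from \cite{IJB} is negative. For instance, if $\beta\in(0,1)$, $h(t)\sim t^{-\beta}\log t$ and $\Prob\{\xi>x\}\sim x^{-2}(\log x)^{-1/(1-\beta)}$, then $\E\xi^2<\infty$, but \eqref{flt} fails. On the other hand, if $h(t)\sim t^{-\beta}$, then the exact condition is $x^2\Prob\{\xi>x\}\to 0$, which allows infinite variance.

Theorem \ref{crit} still presupposes a finite mean, regular variation and a particular normalization. The next two theorems remove all three. Given $\mu<\infty$ and \eqref{reg}, put $\sigma(t):=\sqrt{\mu^{-1}a(t)}$ if $\beta\in(0,1)$. If $\beta=0$, let $\sigma(t)$ be the positive root\footnote{It exists and is unique because $x\mapsto\Phi_t(x)/x^2$ is continuous and strictly decreases from $\infty$ to $0$.} of the equation $x^2=\Phi_t(x)$, where
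$$\Phi_t(x):=\mu^{-1}a(t)+\mu^{-3}\,t\,\E\big(\min(h(t)\xi,\,x)\big)^2.$$

\begin{Theorem}\label{suff}
Assume that $\mu<\infty$, that \eqref{reg} holds and that
\begin{equation}\label{gap}
\lit t\,\Prob\{a(\xi)>\varepsilon\sigma(t)\}=0\quad\text{for all }\varepsilon>0.
\end{equation}
Then
$$\frac{Z(ut)-\mu^{-1}a(ut)}{\sigma(t)}~\Jto~V_\beta(u),\quad t\to\infty.$$
\end{Theorem}

\begin{Theorem}\label{nec}
Let the distribution of $(\xi,\eta)$ be arbitrary. Suppose that, for some nonrandom $m_t\in D$ and some positive measurable function $c$,
\begin{equation}\label{general}
X_t(u):=\frac{Z(ut)-m_t(u)}{c(t)}~\Jto~X(u),\quad t\to\infty,
\end{equation}
where $X$ is not a.s.\ equal to a nonrandom function. Suppose also that one of the following holds:

\noindent {\rm (i)} $X$ is a Gaussian process with continuous paths;

\noindent {\rm (ii)} $\mu<\infty$, and either $X$ has continuous paths or all $m_t$ are continuous.

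\noindent Then $\mu<\infty$, \eqref{reg} holds for some $\beta\in[0,1)$, and \eqref{gap} holds. Furthermore, $\sigma(t)/c(t)\to\kappa$ for some $\kappa\in(0,\infty)$, and $X-\E X$ is distributed as $\kappa V_\beta$.
\end{Theorem}

Hence a nondegenerate continuous Gaussian limit exists exactly under the three assumptions of Theorem \ref{suff}, and for $\mu<\infty$ a continuous centering produces no other nondegenerate limit. In particular, let $\beta\in(0,1)$ and let $\xi$ be attracted to a stable law of index in $(1,2)$. Then \eqref{gap} fails, so the finite-dimensional convergence in \cite[Theorem 2.4]{IMM} cannot be strengthened to $J_1$-convergence on $D$. When $\mu=\infty$, there are non-Gaussian functional limits \cite{MV}, and we do not classify those.

The second summand of $\Phi_t$ cannot be dropped. If $h(t)\sim 1/\log t$ and $\Prob\{\xi>x\}\sim x^{-2}$, then \eqref{tail} and \eqref{gap} hold, \eqref{var} fails, and $\sigma(t)^2\sim(\mu^{-1}+\mu^{-3})t/\log t$. Here arrivals and service times contribute comparably to the limit. In such a regime \cite{IMM} obtains finite-dimensional convergence for independent $\xi$ and $\eta$.

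As in \cite{IJB, IMM}, we split $Z$ into a martingale part and a renewal shot noise, and we take the tightness of the former from \eqref{random}. The strong approximation used in \cite{IJB} for the latter is replaced by truncation and a bound on the modulus of continuity of the renewal process. The converse rests on an inequality, Lemma \ref{pause}, which is valid for every $(\xi,\eta)$.

Sections \ref{prsuff} and \ref{prnec} contain the proofs of Theorems \ref{suff} and \ref{nec}. Theorem \ref{crit} and Corollary \ref{cor} are deduced from these in Section \ref{prcrit}. Four elementary lemmas are postponed to the appendix.

\section{Proof of Theorem \ref{suff}}\label{prsuff}

Throughout, $C$ denotes finite constants which do not depend on $t$ and may vary from line to line. Let $\mathcal{F}_k$ be the $\sigma$-algebra generated by $(\xi_j,\eta_j)_{j\leq k}$, and put
$$\nu(s):=\#\{k\geq 0:S_k\leq s\},\qquad G(s):=\max\{\xi_{k+1}:S_k\leq s\},$$
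$$\Sigma_f(s):=\sum_{k\geq 0}f(s-S_k)\1_{\{S_k\leq s\}}.$$
When $\mu<\infty$, we also put $N(s):=\nu(s)-\mu^{-1}s^+$ for $s\in\R$. Note that $\nu$ and $N$ vanish on $(-\infty,0)$.

We begin with two lemmas which are also needed in Section \ref{prnec}. In both, $\mu<\infty$ and $c$ is a function satisfying
\begin{equation}\label{cc}
c(t)\to\infty,\quad c(t)=o(a(t)),\quad t\,\Prob\{a(\xi)>\varepsilon c(t)\}\to 0\ \text{ for all }\varepsilon>0.
\end{equation}
Then $a$ is concave, strictly increasing and unbounded, and we define $b=b(t)$ by $a(b)=c(t)$. Since $a(\varepsilon x)\geq\varepsilon a(x)$ for $\varepsilon\leq 1$ and $\Prob\{G(s)>x\}\leq\E\nu(s)\Prob\{\xi>x\}$, we have
\begin{equation}\label{bb}
b\to\infty,\quad b=o(t),\quad bh(b)\leq c(t),\quad t\,\Prob\{\xi>\varepsilon b\}\to 0,\quad G(Tt)=\op(b)
\end{equation}
for all $\varepsilon,T>0$. Set
$$\mu_t:=\E(\xi\wedge b),\qquad L_t:=\E(\xi\wedge b)^2,\qquad g(y)=g_t(y):=h(y)\wedge h(b).$$
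For $0\leq s\leq u$, define
$$R_t(s,u)=R_t(u,s):=\int_0^{st}\Big(\mu^{-1}h((u-s)t+y)+\mu^{-3}L_t\,g((u-s)t+y)g(y)\Big)\dd y$$
and $v(t):=R_t(1,1)$. By monotonicity of $h$ and $g$,
\begin{equation}\label{Rv}
R_t(s,u)\leq(s\vee 1)v(t)\quad\text{and}\quad a(t)\leq\mu v(t).
\end{equation}
The first lemma does not involve regular variation.

\begin{Lemma}\label{clt}
Assume \eqref{cc}. Let $d(t)\geq c(t)$ satisfy $v(t)=O(d(t)^2)$, and put
$$m^\ast_t(u):=\mu^{-1}a(ut)+(\mu_t^{-1}-\mu^{-1})\int_0^{ut}g(y)\,\dd y.$$
Let $u_1,\ldots,u_n>0$. If the matrix $(R_t(u_i,u_j)/d(t)^2)_{i,j}$ converges along some sequence of $t\to\infty$, then, along that sequence, the vector $((Z(u_it)-m_t^\ast(u_i))/d(t))_i$ converges weakly to a centered Gaussian vector whose covariance is the limit matrix.
\end{Lemma}

\begin{proof}
The function $h-g$ is nonincreasing, and its integral does not exceed $a(b)=c(t)$. Hence Lemma \ref{lln} gives
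$$\Sigma_{h-g}(ut)=\mu^{-1}\int_0^{ut}(h-g)(y)\,\dd y+\op(c(t)).$$
By Lemma \ref{riemann} and \eqref{bb},
$$\sum_{k\geq 0}(\xi_{k+1}\wedge b)g(ut-S_k)\1_{\{S_k\leq ut\}}=\int_0^{ut}g(y)\,\dd y+\op(c(t)).$$
Therefore,
\begin{equation}\label{mart}
Z(ut)-m_t^\ast(u)=\sum_{k\geq 0}\zeta_{k+1}(ut-S_k)\1_{\{S_k\leq ut\}}+\op(c(t)),
\end{equation}
where
$$\zeta_k(r):=\1_{\{\eta_k>r\}}-h(r)-\big(\mu_t^{-1}(\xi_k\wedge b)-1\big)g(r).$$
The summands in \eqref{mart} are martingale differences with respect to $(\mathcal{F}_k)$. With probability tending to one, those with $k>2ut/\mu$ vanish. We check the two conditions of the martingale central limit theorem \cite[Corollary 3.1]{HH}.

Fix $0<s\leq u$ and put $w:=(u-s)t$. The function $\psi(r):=\E(1+\xi)\1_{\{\eta>r\}}$ decreases to $0$. Expanding the product we obtain, uniformly in $r\geq 0$ and large $t$,
$$\big|\E\zeta_1(r)\zeta_1(w+r)-f_t(r)\big|\leq Ch(r)\psi(r),$$
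where $f_t(r):=h(w+r)+\mu_t^{-2}L_t\,g(w+r)g(r)$. By Lemma \ref{lln} and \eqref{Rv}, $\E\Sigma_{h\psi}(st)=o(a(t))=o(d(t)^2)$. Further, $f_t$ is nonincreasing, and $L_t\leq b\mu_t$ gives $f_t(0)\leq 1+\mu_t^{-1}c(t)=o(d(t)^2)$. Since $\mu_t\to\mu$, Lemma \ref{lln} and \eqref{Rv} yield $\Sigma_{f_t}(st)=R_t(s,u)+\op(d(t)^2)$. Thus the sum of the conditional covariances of the summands for $s$ and for $u$ equals $R_t(s,u)+\op(d(t)^2)$.

As for the Lindeberg condition, $|\zeta_k(r)|\leq 2+\mu_t^{-1}c(t)(\xi_k\wedge b)/b$. Hence $|\zeta_k(r)|\leq Cd(t)$, and for each $\delta>0$ there is $\varepsilon>0$ such that, for large $t$, $|\zeta_k(r)|>\delta d(t)$ forces $\xi_k>\varepsilon b$. The expected Lindeberg sum is therefore at most $C\,\E\nu(ut)\Prob\{\xi>\varepsilon b\}$, which tends to $0$. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{Lemma}\label{cov}
Assume \eqref{reg} and \eqref{cc}, and let $0<s\leq u$.

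\noindent {\rm (a)} If $\beta\in(0,1)$ and $c$ is regularly varying of index $(1-\beta)/2$, then
$$R_t(s,u)\sim\big(u^{1-\beta}-(u-s)^{1-\beta}\big)\mu^{-1}a(t).$$

\noindent {\rm (b)} If $\beta=0$, then
$$R_t(s,u)\sim s\,v(t)\sim s\big(\mu^{-1}a(t)+\mu^{-3}th(t)^2L_t\big)$$
and $\Phi_t(\lambda c(t))=(1+o(1))v(t)+o(c(t)^2)$ for every $\lambda>0$.
\end{Lemma}

\begin{proof}
By Karamata's theorem, $a(t)\sim(1-\beta)^{-1}th(t)$. The first summand in the integrand of $R_t(s,u)$ contributes
$$\mu^{-1}\big(a(ut)-a((u-s)t)\big)\sim\big(u^{1-\beta}-(u-s)^{1-\beta}\big)\mu^{-1}a(t).$$

(a) The second summand contributes at most $\mu^{-3}L_th(b)a(st)$. Here $b$ is regularly varying of index $1/2$, so $L_th(b)\to 0$ by Lemma \ref{kar}(c).

(b) For large $t$, the integral $\int_0^{st}g((u-s)t+y)g(y)\dd y$ lies between $sth(ut)^2$ and $\int_0^{st}h(y)^2\dd y$. Both bounds are asymptotic to $sth(t)^2$, which proves the first claim. Since $bh(t)\leq c(t)$, the variables $\min(h(t)\xi,\lambda c(t))$ and $h(t)(\xi\wedge b)$ are bounded by $(\lambda\vee 1)c(t)$ and coincide when $\xi\leq(\lambda\wedge 1)b$. By \eqref{bb}, their second moments differ by $o(c(t)^2/t)$. This proves the second claim.
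\end{proof}

We now turn to Theorem \ref{suff}. We first claim that
\begin{equation}\label{sig}
\begin{gathered}
c=\sigma\text{ satisfies \eqref{cc}},\qquad v(t)\sim\sigma(t)^2,\\
\sigma\text{ is regularly varying of index }(1-\beta)/2.
\end{gathered}
\end{equation}

\noindent {\sc Proof of \eqref{sig}}. For $\beta\in(0,1)$ this follows from the definition of $\sigma$ and Lemma \ref{cov}(a). Let $\beta=0$. We shall repeatedly use that
\begin{equation}\label{sign}
\sigma(t)-x\quad\text{and}\quad\Phi_t(x)-x^2\quad\text{have the same sign for all }x>0.
\end{equation}
In particular, $\sigma$ is measurable. Clearly, $\sigma(t)^2\geq\mu^{-1}a(t)\to\infty$. Using $th(t)\leq a(t)$ and dominated convergence we get, for each $\varepsilon>0$,
$$\frac{\Phi_t(\varepsilon a(t))}{(\varepsilon a(t))^2}\leq\frac{1}{\mu\varepsilon^2a(t)}+\frac{1}{\mu^3\varepsilon}\,\E\Big(\xi\min\Big(\frac{\xi}{\varepsilon t},1\Big)\Big)\to 0.$$
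Hence $\sigma(t)=o(a(t))$, and \eqref{cc} holds. Lemma \ref{cov}(b) with $\lambda=1$ gives $v(t)\sim\sigma(t)^2$, and consequently $\Phi_t(\lambda\sigma(t))\sim\sigma(t)^2$ for all $\lambda>0$. Fix $u>0$ and put $q:=h(ut)/h(t)$, so that $q\to 1$. Since $a(ut)\sim ua(t)$ and $\Phi_t$ is nondecreasing,
$$\Phi_{ut}(\lambda\sigma(t))\sim u\,\Phi_t(\lambda\sigma(t)/q)\sim u\,\sigma(t)^2$$
for all $\lambda>0$. By \eqref{sign}, $\sigma(ut)\sim u^{1/2}\sigma(t)$, and \eqref{sig} is proved.

\medskip

For the rest of this section $c=\sigma$, so that $b$ is regularly varying of index $1/2$. By Lemma \ref{kar},
\begin{equation}\label{mom}
t(\mu-\mu_t)=o(b),\qquad t\,\E(\xi\wedge b)^4=o(b^4),\qquad L_t=o(t^\delta)\ \text{ for all }\delta>0.
\end{equation}
As $a(t)/t\leq a(b)/b$, the first relation gives
$$m_t^\ast(u)-\mu^{-1}a(ut)=o(ba(t)/t)=o(\sigma(t)).$$
The finite-dimensional distributions therefore converge by Lemmas \ref{clt} and \ref{cov}, applied with $d=\sigma$.

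By Theorem 15.5 in \cite{Bill}, it remains to show that, for each $T>0$, our processes are asymptotically equicontinuous in probability on $[0,T]$. The process $(Z(ut)-\Sigma_h(ut))/\sigma(t)$ has this property by \eqref{random} and the inequality $\sigma(t)^2\geq\mu^{-1}a(t)$. For the remaining part, formula \eqref{repr} gives, for $s\leq Tt$,
$$\Sigma_h(s)-\mu^{-1}a(s)=h(2Tt)N(s)+\int_{(0,\,2Tt]}(N(s)-N(s-y))\,\dd F(y).$$
Put $\omega(y):=\sup\{|N(s)-N(s')|:s-y\leq s'\leq s\leq Tt\}$. It suffices to prove that
\begin{equation}\label{t1}
\int_{(0,\,2Tt]}\omega(y)\,\dd F(y)=\op(\sigma(t))
\end{equation}
and that, for all $\varepsilon>0$,
\begin{equation}\label{t2}
\lim_{\delta\to 0+}\limsup_{t\to\infty}\Prob\{h(2Tt)\,\omega(\delta t)>\varepsilon\sigma(t)\}=0.
\end{equation}

Let $n:=\lceil 2Tt/\mu\rceil$. Let $A_t$ be the event that $G(Tt)\leq b$, $\nu(Tt)\leq n$ and inequality \eqref{count} holds. Then $\Prob(A_t)\to 1$ by \eqref{bb} and Lemma \ref{few}. On $A_t$,
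\begin{equation}\label{om1}
\omega(y)\leq(K+\mu^{-1})(y+\log t),\quad y\geq 0.
\end{equation}
For larger $y$ we use a different bound: uniformly in $y\in[\log t,2Tt]$,
\begin{equation}\label{om2}
\E\,\omega(y)\1_{A_t}\leq C(ty)^{1/4}L_t^{1/2}+o(b).
\end{equation}

\noindent {\sc Proof of \eqref{om2}}. Put $W_k:=\sum_{j=1}^k(\xi_j\wedge b-\mu_t)$ and
$$\Omega(x):=\max\{|W_k-W_j|:0\leq j\leq k\leq n,\ k-j\leq x\}.$$
On $A_t$ we have, for $0\leq s\leq Tt$,
$$\mu N(s)+W_{\nu(s)}=(S_{\nu(s)}-s)+(\mu-\mu_t)\nu(s)\in[0,\Delta_t],$$
where $\Delta_t:=G(Tt)+n(\mu-\mu_t)$. For $s<0$ the left-hand side vanishes. In view of \eqref{count}, on $A_t$,
$$\mu\,\omega(y)\leq\Delta_t+\Omega(2Ky),\quad y\geq\log t.$$
By \eqref{bb}, \eqref{mom} and bounded convergence, $\E\Delta_t\1_{A_t}=o(b)$.

Let $1\leq x\leq 4KTt$ and $m:=\lceil x\rceil$. Every pair $j,k$ in the definition of $\Omega(x)$ lies in one of the intervals $[im,(i+2)m]$, $0\leq i\leq n/m$. Doob's inequality gives
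$$\E\,\Omega(x)^4\leq C(n/m+1)\,\E W_{2m}^4\leq C\big(txL_t^2+t\,\E(\xi\wedge b)^4\big).$$
Together with \eqref{mom} this proves \eqref{om2}.

\medskip

\noindent {\sc Proof of \eqref{t2}}. We have
\begin{equation}\label{bulk}
(tL_t)^{1/2}h(t)=O(\sigma(t)).
\end{equation}
For $\beta\in(0,1)$ this follows from \eqref{mom}, because $1/2-\beta<(1-\beta)/2$. For $\beta=0$ it follows from \eqref{sig} and Lemma \ref{cov}(b). Since also $bh(2Tt)\leq\sigma(t)$ for large $t$, inequality \eqref{om2} yields
$$h(2Tt)\,\E\,\omega(\delta t)\1_{A_t}\leq(C\delta^{1/4}+o(1))\sigma(t).$$
Now \eqref{t2} follows from Markov's inequality.

\medskip

\noindent {\sc Proof of \eqref{t1}}. Fix $\varepsilon\in(0,1)$. By \eqref{om1} and $\int_{(0,x]}y\,\dd F(y)\leq a(x)$, on $A_t$,
$$\int_{(0,\,\varepsilon b]}\omega(y)\,\dd F(y)\leq C(a(\varepsilon b)+\log t)=(C\varepsilon^{1-\beta}+o(1))\sigma(t),$$
where $C$ does not depend on $\varepsilon$. By \eqref{om2} and $bh(\varepsilon b)=O(\sigma(t))$,
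$$\E\,\1_{A_t}\int_{(\varepsilon b,\,2Tt]}\omega(y)\,\dd F(y)\leq CI_t+o(\sigma(t)),$$
where
$$I_t:=t^{1/4}L_t^{1/2}\int_{(\varepsilon b,\,2Tt]}y^{1/4}\,\dd F(y).$$
As $\varepsilon$ is arbitrary, it is enough to show that $I_t=o(\sigma(t))$.

\noindent {\sc Case $\beta\in(0,1)$}. Splitting the integral at $t^{3/4}$ gives
$$I_t\leq CL_t^{1/2}\big(t^{7/16}h(\varepsilon b)+t^{1/2}h(t^{3/4})\big).$$
The two terms in parentheses are regularly varying of indices $7/16-\beta/2$ and $1/2-3\beta/4$. Both indices are smaller than $(1-\beta)/2$, and the claim follows from \eqref{mom}.

\noindent {\sc Case $\beta=0$}. By Karamata's theorem,
$$\int_{(0,\,x]}y^{1/4}\,\dd F(y)=\frac14\int_0^xy^{-3/4}(h(y)-h(x))\,\dd y=o(x^{1/4}h(x)),\quad x\to\infty.$$
Hence $I_t=o((tL_t)^{1/2}h(t))$, and \eqref{bulk} applies. This proves Theorem \ref{suff}.

\section{Proof of Theorem \ref{nec}}\label{prnec}

For $X_t$ defined in \eqref{general}, put
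$$\osc_t(x):=\sup\{|X_t(u')-X_t(u)|:0\leq u\leq 1,\ u\leq u'\leq u+x/t\}.$$
The following lemma shows that no centering can conceal a long pause in the arrivals.

\begin{Lemma}\label{pause}
For any distribution of $(\xi,\eta)$ and all $t,x,\varepsilon>0$,
$$\Prob\{G(t)>x\}\,\Prob\{Z(x)>2\varepsilon c(t)+1\}\leq 2\,\Prob\{\osc_t(x)>\varepsilon\}.$$
\end{Lemma}

\begin{proof}
Put $Z_k:=\sum_{j\geq k}\1_{\{S_j\leq S_k+x<S_j+\eta_{j+1}\}}$. This variable is independent of $\mathcal{F}_k$ and distributed as $Z(x)$, and $Z_k\leq 1$ when $\xi_{k+1}>x$. Both $Z(S_k)$ and $Z(S_k+x)-Z_k$ are $\mathcal{F}_k$-measurable. Hence
$$c(t)\big(X_t((S_k+x)/t)-X_t(S_k/t)\big)=Z_k+D_k$$
with an $\mathcal{F}_k$-measurable $D_k$. Consider the stopping time
$$\tau:=\inf\{k\geq 0:S_k\leq t,\ D_k\geq-\varepsilon c(t)-1\}.$$
If $G(t)>x$ and $\osc_t(x)\leq\varepsilon$, then $\tau<\infty$. Thus
$$\Prob\{G(t)>x\}\leq\Prob\{\osc_t(x)>\varepsilon\}+\Prob\{\tau<\infty\}.$$
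On the other hand, if $\tau<\infty$ and $Z_\tau>2\varepsilon c(t)+1$, then $\osc_t(x)>\varepsilon$. Thus
$$\Prob\{\tau<\infty\}\,\Prob\{Z(x)>2\varepsilon c(t)+1\}\leq\Prob\{\osc_t(x)>\varepsilon\}.$$
The two inequalities imply the claim.
\end{proof}

We divide the proof of Theorem \ref{nec} into six steps.

\medskip

\noindent {\sc Step 1}: {\it $c$ is regularly varying of some index $H>0$, and $X(u)$ is nondegenerate for every $u>0$.}

This is Lamperti's argument \cite{Lamperti}. Let $\widetilde Z$ and $\widetilde X$ be the differences of two independent copies of $Z$ and of $X$, respectively. Then $\widetilde Z(ut)/c(t)$ converges weakly to $\widetilde X(u)$ for all $u$ outside a countable set. Among these $u$ there is $u_0>0$ with $\Prob\{\widetilde X(u_0)\neq 0\}>0$.

For $\lambda>0$ outside a countable set, the variables $\widetilde Z(\lambda u_0t)$ converge weakly to $\widetilde X(\lambda u_0)$ when divided by $c(t)$, and to $\widetilde X(u_0)$ when divided by $c(\lambda t)$. Hence $c(\lambda t)/c(t)$ has a finite limit $\varphi(\lambda)$, and $\widetilde X(\lambda u_0)$ is distributed as $\varphi(\lambda)\widetilde X(u_0)$. Whenever both factors are defined, $\varphi(\lambda)\varphi(1/\lambda)=1$. By the characterization theorem \cite[Theorem 1.4.1]{BGT}, $c$ is regularly varying of some index $H$. By right-continuity,
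\begin{equation}\label{ss}
\widetilde X(u)\text{ is distributed as }(u/u_0)^H\widetilde X(u_0)\text{ for all }u>0.
\end{equation}
Since $Z(0)=1$, the variable $X(0)$ is nonrandom. Thus $\widetilde X(0+)=0$ a.s., which forces $H>0$.

\medskip

\noindent {\sc Step 2}: {\it $X$ has continuous paths.}

Only the case where $\mu<\infty$ and the $m_t$ are continuous needs a proof. For $j\in\mn$, let $Q_j$ be the number of $k$ with $S_k+\eta_{k+1}\in(j-1,j]$, and put
\begin{align*}
\Lambda_j&:=\sum_{k\geq 0}\Prob\{S_k+\eta_{k+1}\in(j-1,j]\,|\,\mathcal{F}_k\}\\
&\phantom{:}=\int_{(0,\infty)}(\nu(j-y)-\nu(j-1-y))\,\dd F(y).
\end{align*}
Since $1+(e-1)p\leq e^{2p}$ for $p\geq 0$, the exponentials of the partial sums of the series $Q_j-2\Lambda_j$ form a supermartingale. Hence $\E\exp(Q_j-2\Lambda_j)\leq 1$ and
$$\Prob\Big\{\max_{j\leq Tt}(Q_j-2\Lambda_j)>2\log t\Big\}\leq T/t.$$
By Lemma \ref{few}, $\max_{j\leq Tt}\Lambda_j\leq K(1+\log t)$ with probability tending to one. As $|Z(s)-Z(s-)|\leq 1+Q_{\lceil s\rceil}$ and $\log t=o(c(t))$, the largest jump of $X_t$ on any bounded interval tends to $0$ in probability. Hence $X$ is continuous \cite[Proposition VI.3.26]{JS}.

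It follows that all finite-dimensional distributions converge in \eqref{general}, that the variables $\osc_t(t)$ are tight as $t\to\infty$, and that
\begin{equation}\label{osc}
\osc_t(x)\tp 0\quad\text{whenever }t\to\infty\text{ and }x=o(t).
\end{equation}

\medskip

\noindent {\sc Step 3}: {\it $\mu<\infty$.}

Assume (i), and suppose that $\mu=\infty$. We shall show that the nondegenerate Gaussian variable $X(1)$ has an atom, which is absurd.

Choose $p\in(1,2)$ with $1-1/p<H$. The function $y\mapsto y^p\Prob\{\xi>y\}$ is locally bounded but unbounded. Hence there are $x_n\to\infty$ such that $q_n:=\Prob\{\xi>x_n\}$ satisfies
$$q_n\geq x_n^{-p}\quad\text{and}\quad\Prob\{\xi>y\}\leq 2q_n(x_n/y)^p\ \text{ for }0<y\leq x_n.$$
Put $\bar\mu_n:=\E(\xi\wedge x_n)$, $t_n:=2\bar\mu_n/q_n$ and $c_n:=c(t_n)$. Note that $t_n\geq 2x_n$. Integrating the tail bound, capped at $1$, we obtain $\bar\mu_n\leq Cx_nq_n^{1/p}$, whence $t_n\leq Cx_n^p$. Thus
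\begin{equation}\label{rec}
\E(\xi\wedge x_n)^2\leq Cq_nx_n^2\quad\text{and}\quad t_n/x_n\leq Ct_n^{1-1/p}=o(c_n).
\end{equation}

The first interarrival interval longer than $x_n$ begins at a time whose mean is $\E\xi\1_{\{\xi\leq x_n\}}/q_n\leq t_n/2$. Hence $\Prob\{G(t_n)>x_n\}\geq 1/2$, and Lemma \ref{pause} gives, for all $\varepsilon>0$,
\begin{equation}\label{small0}
\sup_{0<x\leq x_n}\Prob\{Z(x)>2\varepsilon c_n+1\}\leq 4\,\Prob\{\osc_{t_n}(x_n)>\varepsilon\}.
\end{equation}
Suppose that $x_n\geq\delta t_n$ along a subsequence, for some $\delta>0$. Taking $\varepsilon$ large in \eqref{small0} we see that the nonnegative variables $Z(\delta t_n)/c_n$ are tight along it. Then $m_{t_n}(\delta)/c_n$ is bounded, and $X(\delta)$ is bounded from below. This is impossible for a nondegenerate Gaussian variable. Hence $x_n=o(t_n)$, and by \eqref{osc}
\begin{equation}\label{small}
\sup_{0\leq x\leq x_n}\Prob\{Z(x)>\varepsilon c_n\}\to 0\quad\text{for all }\varepsilon>0.
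\end{equation}

Next we show that
\begin{equation}\label{theta}
\theta_n:=x_nh(x_n)/\bar\mu_n=o(c_n).
\end{equation}
Let $j:=\lfloor x_n/(2\bar\mu_n)\rfloor$. Markov's inequality for $\sum_{i\leq j}\xi_i\wedge x_n$ gives $\Prob\{S_j<x_n\}\geq 1/2$. On this event $Z(x_n)\geq\#\{0\leq k\leq j:\eta_{k+1}>x_n\}$. The right-hand side is a binomial variable with mean at least $\theta_n/2$. If $\theta_n\geq\varepsilon c_n$ along a subsequence, then $\Prob\{Z(x_n)>\varepsilon c_n/4\}\geq 1/2-o(1)$ along it, contrary to \eqref{small}. This proves \eqref{theta}.

Put $k_n:=\lceil 3/q_n\rceil$ and
$$B_n:=\Big\{\max_{i\leq k_n}\xi_i\leq x_n\Big\}\cap\Big\{\sum_{i=1}^{k_n}\xi_i\wedge x_n>t_n\Big\}.$$
The last sum has mean at least $3t_n/2$ and, by \eqref{rec}, variance $O(x_n^2)=o(t_n^2)$. Hence $\Prob(B_n)\to e^{-3}$. On $B_n$ we have $\nu(t_n)\leq k_n$ and $G(t_n)\leq x_n$, so that
\begin{equation}\label{three}
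Z(t_n)=Y_n+M_n+\bar\mu_n^{-1}\sum_{k\geq 0}\xi_{k+1}h(t_n-S_k)\1_{\{S_k\leq t_n-x_n\}}.
\end{equation}
Here $Y_n$ is the number of customers present at time $t_n$ who arrived after time $t_n-x_n$, and
$$M_n:=\sum_{k=0}^{k_n-1}\Big(\1_{\{\eta_{k+1}>t_n-S_k\}}-\frac{\xi_{k+1}\wedge x_n}{\bar\mu_n}\,h(t_n-S_k)\Big)\1_{\{S_k\leq t_n-x_n\}}.$$
By the strong Markov property at $\nu(t_n-x_n)$, the distribution of $Y_n$ is a mixture of the unit mass at $0$ and the distributions of $Z(x)$, $x\leq x_n$. Thus $Y_n=\op(c_n)$ by \eqref{small}. The summands of $M_n$ are martingale differences, so \eqref{rec} and \eqref{theta} yield
$$\E M_n^2\leq 2k_n\Big(h(x_n)+\frac{h(x_n)^2}{\bar\mu_n^2}\,\E(\xi\wedge x_n)^2\Big)\leq C\Big(\theta_n\frac{t_n}{x_n}+\theta_n^2\Big)=o(c_n^2).$$
Finally, by Lemma \ref{riemann} with $f=h\1_{[x_n,\infty)}$, on $B_n$ the last term in \eqref{three} differs from a constant by at most $2\theta_n$. Hence there are constants $z_n$ such that
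$$\liminf_{n\to\infty}\Prob\{|X_{t_n}(1)-z_n|\leq\varepsilon\}\geq e^{-3}\quad\text{for all }\varepsilon>0.$$
By tightness the $z_n$ are bounded, and each of their limit points is an atom of $X(1)$. This contradiction shows that $\mu<\infty$.

\medskip

\noindent {\sc Step 4}: {\it $c$ satisfies \eqref{cc}.}

If $a$ were bounded, then $\E Z(t)$ would be bounded by Lemma \ref{lln}, and $X(1)$ would be degenerate. Thus $a$ is unbounded, and $Z(t)/a(t)\tp\mu^{-1}$ by the same lemma. If $a(t)=O(c(t))$ along a sequence, then $(Z(t)-\mu^{-1}a(t))/c(t)\tp 0$ along it, and again $X(1)$ is degenerate. Hence $c(t)=o(a(t))$.

Given $\varepsilon>0$, define $x=x(t)$ by $a(x)=\varepsilon c(t)$. Then $x\to\infty$ and, by concavity of $a$, $x=o(t)$. Also, $\Prob\{Z(x)>\varepsilon c(t)/(2\mu)\}\to 1$. Lemma \ref{pause}, with $\varepsilon/(8\mu)$ in place of $\varepsilon$, and \eqref{osc} give $\Prob\{G(t)>x\}\to 0$. For $j:=\lfloor t/(2\mu)\rfloor$,
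$$1-(\Prob\{\xi\leq x\})^j\leq\Prob\{G(t)>x\}+\Prob\{S_j>t\}\to 0.$$
Therefore $t\,\Prob\{\xi>x\}\to 0$, which is the last relation in \eqref{cc}. From now on we use the notation of Section \ref{prsuff} for this $c$.

\medskip

\noindent {\sc Step 5}: {\it $X$ is Gaussian, and \eqref{reg} holds.}

Suppose that $v(t)/c(t)^2\to\infty$ along a sequence, and put $d(t):=(c(t)^2+v(t))^{1/2}$. Along that sequence $(Z(t)-m^\ast_t(1))/d(t)$ is asymptotically standard normal by Lemma \ref{clt}, whereas $(Z(t)-m_t(1))/d(t)\tp 0$. This is impossible, so $v(t)=O(c(t)^2)$.

By \eqref{Rv}, the matrices $(R_t(u_i,u_j)/c(t)^2)$ are bounded. Apply Lemma \ref{clt} with $d=c$ along any sequence on which they converge. Since the centerings $m_t$ and $m_t^\ast$ are both nonrandom, we infer that $X$ is Gaussian and that the limit matrix is the covariance matrix of $(X(u_i))_i$. Thus
\begin{equation}\label{R}
\lit R_t(s,u)/c(t)^2=R(s,u):={\rm Cov}(X(s),X(u)).
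\end{equation}
The function $R$ is continuous because $X$ is a continuous Gaussian process. With $\kappa:=R(1,1)^{1/2}>0$, relation \eqref{ss} gives $R(s,s)=\kappa^2s^{2H}$.

We now recover $h$ from $R$. For $w\geq 0$ and $y>0$, put
$$r_t(w,y):=\frac{t}{c(t)^2}\Big(\mu^{-1}h((w+y)t)+\mu^{-3}L_t\,g((w+y)t)g(yt)\Big).$$
This function is nonincreasing in $y$, and $\int_0^sr_t(w,y)\dd y\to R(s,s+w)$ by \eqref{R}. Hence $s\mapsto R(s,s+w)$ is concave, and $r_t(w,y)$ converges to its derivative $r(w,y)$ at each point $y$ of differentiability. In particular, $r_t(0,y)\to 2H\kappa^2y^{2H-1}>0$ for all $y>0$.

Fix $w>0$ so small that $R(1,1+w)>0$. Since $R(0,w)=0$, we have $r(w,y)\in(0,\infty)$ for $y$ in a set of positive Lebesgue measure. For each such $y$ and large $t$ we have $yt\geq b$, so that $g=h$ on $[yt,\infty)$, and
$$\frac{h((w+y)t)}{h(yt)}=\frac{r_t(w,y)}{r_t(0,y)}\to\frac{r(w,y)}{r(0,y)}\in(0,\infty).$$
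By \cite[Theorem 1.4.1]{BGT}, $h$ is regularly varying of some index $-\beta\leq 0$. If $\beta\geq 1$, then $a$ is slowly varying, which contradicts $c(t)=o(a(t))$ and $H>0$. Hence $\beta\in[0,1)$.

\medskip

\noindent {\sc Step 6}: {\it conclusion.}

The function $b$ is regularly varying of index $\gamma:=H/(1-\beta)$. By \eqref{Rv} and \eqref{R}, $a(t)=O(c(t)^2)$, so $\gamma\geq 1/2$. Suppose that $\gamma>1/2$. Then Lemma \ref{kar}(a) gives
$$L_t\int_0^tg(y)^2\dd y\leq tL_th(b)^2=o(b^2h(b)^2)=o(c(t)^2).$$
Consequently $\mu^{-1}a(t)\sim v(t)\sim\kappa^2c(t)^2$, which means that $\gamma=1/2$. This contradiction shows that $H=(1-\beta)/2$.

If $\beta\in(0,1)$, then $\sigma(t)^2\sim v(t)\sim\kappa^2c(t)^2$ by Lemma \ref{cov}(a). If $\beta=0$, then $\Phi_t(\lambda c(t))\sim\kappa^2c(t)^2$ for all $\lambda>0$ by Lemma \ref{cov}(b), and $\sigma(t)\sim\kappa c(t)$ by \eqref{sign}. In both cases \eqref{gap} follows from \eqref{cc}. Finally, Lemma \ref{cov} and \eqref{R} show that $R$ is the covariance of $\kappa V_\beta$. This proves Theorem \ref{nec}.

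\section{Proofs of Theorem \ref{crit} and Corollary \ref{cor}}\label{prcrit}

\noindent {\sc Proof of Theorem \ref{crit}}. Put $\sigma_0(t):=\sqrt{\mu^{-1}a(t)}$. Given $\varepsilon>0$, there is $\delta>0$ such that $\sqrt{a(\delta t)}\leq\varepsilon\sigma_0(t)$ for large $t$. Hence \eqref{tail} is equivalent to \eqref{gap} with $\sigma_0$ in place of $\sigma$.

If $\beta\in(0,1)$, then $\sigma=\sigma_0$. Let $\beta=0$, so that $a(t)\sim th(t)$. For fixed $\lambda>0$ and large $t$, the quantity
$$\frac{\Phi_t(\lambda\sigma_0(t))}{\sigma_0(t)^2}-1=\mu^{-3}\,\E\min\Big(\frac{\mu th(t)}{a(t)}\,\xi^2h(t),\ \lambda^2t\Big)$$
lies between two positive constant multiples of $\E\min(\xi^2h(t),t)$. Thus \eqref{var} implies $\sigma\sim\sigma_0$ by \eqref{sign}. Conversely, $\sigma\sim\sigma_0$ implies \eqref{var}, because $\Phi_t(\sigma_0(t))\leq\Phi_t(\sigma(t))=\sigma(t)^2$.

We have shown that the conditions of Theorem \ref{crit} hold if, and only if, \eqref{gap} holds and $\sigma\sim\sigma_0$. They are sufficient by Theorem \ref{suff}. They are necessary, whatever the centering, by Theorem \ref{nec} with $c=\sigma_0$ and $X=V_\beta$, in which case $\kappa=1$. \qed

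\medskip

\noindent {\sc Proof of Corollary \ref{cor}}. Define $b_0(t)$ by $a(b_0(t))=\sqrt{a(t)}$. This function is continuous, increasing and regularly varying of index $1/2$, and \eqref{tail} reads $t\,\Prob\{\xi>b_0(t)\}\to 0$. Condition \eqref{var} holds whenever $\E\xi^2<\infty$.

(a) By Markov's inequality, $t\,\Prob\{\xi>b_0(t)\}\leq tb_0(t)^{-r}\E\xi^r\to 0$.

(b) If $x=b_0(t)$, then $a(t)=a(x)^2$, and $t$ is asymptotic to a positive multiple of $x^2(\log x)^{\rho/(1-\beta)}$.

(c) The relation $h(t)^2=O(h(t^2))$ is equivalent to $a(\sqrt t)=O(\sqrt{a(t)})$, and hence to $\sqrt t=O(b_0(t))$. If it holds and $\E\xi^2<\infty$, then \eqref{tail} follows from $x^2\Prob\{\xi>x\}\to 0$. If it fails, choose $t_n\geq 2^n$ with $b_0(t_n)^2\leq 2^{-n}t_n$ for $n\in\mn$. Let the distribution of $\xi$ put mass $1/t_n$ at $2b_0(t_n)$ for each $n$, and the remaining mass at $1$. Then $\E\xi^2\leq 5$, but $t_n\Prob\{\xi>b_0(t_n)\}\geq 1$ for all $n$. \qed

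\section{Appendix}

The first lemma is a uniform form of the weak law of large numbers for renewal shot noise. For the law of large numbers for $Z$, compare \cite{Kaplan}.

\begin{Lemma}\label{lln}
Let $\mu<\infty$. For each $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that, for all $s\geq 0$ and all nonincreasing right-continuous $f:[0,\infty)\to[0,\infty)$,
$$\E\Big|\Sigma_f(s)-\mu^{-1}\int_0^sf(y)\,\dd y\Big|\leq\varepsilon\int_0^sf(y)\,\dd y+C_\varepsilon f(0).$$
In particular, $\E Z(s)\leq C(a(s)+1)$, and $Z(s)/a(s)\tp\mu^{-1}$ as $s\to\infty$ if $a$ is unbounded.
\end{Lemma}

\begin{proof}
Let $\pi$ be the measure on $(0,\infty]$ with $\pi((r,\infty])=f(r)$ for $r\geq 0$, and put $N(-\infty):=0$. By Fubini's theorem, $\int_0^sf(y)\dd y=\int(y\wedge s)\pi(\dd y)$ and
\begin{equation}\label{repr}
\Sigma_f(s)-\mu^{-1}\int_0^sf(y)\,\dd y=\int_{(0,\infty]}(N(s)-N(s-y))\,\pi(\dd y).
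\end{equation}
Hence it suffices to show that $\E|N(s)-N(s-y)|\leq\varepsilon(y\wedge s)+C_\varepsilon$.

The strong law of large numbers and the elementary renewal theorem give $\nu(r)/r\to\mu^{-1}$ in $L_1$, so that $\E|N(r)|\leq\varepsilon r^++C_\varepsilon$. This settles the case $y>s$. For $y\leq s$, let $\chi:=S_{\nu(s-y)}-(s-y)$. Then
$$N(s)-N(s-y)=N'(y-\chi)-\mu^{-1}(\chi\wedge y),$$
where $N'$ is a copy of $N$ independent of $\chi$. The mean number of points $S_k$ in an interval of unit length is at most $\E\nu(1)$. Therefore
$$\Prob\{\chi>x\}\leq\E\nu(1)\sum_{j\geq 0}\Prob\{\xi>x+j\},$$
which tends to $0$ as $x\to\infty$ uniformly in $s$ and $y$. Hence $\E(\chi\wedge y)\leq\varepsilon y+C_\varepsilon$, and the inequality follows.

For the last assertions, note that $Z(s)-\Sigma_h(s)$ is a sum of martingale differences. Thus $\E Z(s)=\E\Sigma_h(s)$ and $\E(Z(s)-\Sigma_h(s))^2\leq\E\Sigma_h(s)$.
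\end{proof}

\begin{Lemma}\label{riemann}
Let $f:\R\to\R$ vanish on $(-\infty,0)$ and have finite total variation $\|f\|$. Then
$$\Big|\sum_{k\geq 0}\xi_{k+1}f(s-S_k)-\int_0^sf(y)\,\dd y\Big|\leq\|f\|\,G(s),\quad s\geq 0.$$
\end{Lemma}

\begin{proof}
The difference is the sum of $\int_{S_k}^{S_{k+1}}(f(s-S_k)-f(s-y))\dd y$ over those $k$ for which $S_k\leq s$. The absolute value of the $k$th term is at most $G(s)$ times the oscillation of $f$ on $(s-S_{k+1},s-S_k]$, and these intervals are disjoint.
\end{proof}

\begin{Lemma}\label{few}
Let $\mu<\infty$. There is $K\geq 1$ such that, for each $T>0$, with probability tending to one as $t\to\infty$,
\begin{equation}\label{count}
\nu(s)-\nu(s-y)\leq K(y+\log t)\quad\text{for all }s\leq Tt\text{ and }y\geq 0.
\end{equation}
\end{Lemma}

\begin{proof}
Put $\delta:=-\frac12\log\E e^{-\xi}>0$. By Markov's inequality, $\Prob\{S_j\leq\delta j\}\leq e^{-\delta j}$. Hence, with probability tending to one, $\nu(Tt)\leq 2Tt/\mu$ and $S_{k+j}-S_k>\delta j$ for all $k\leq 2Tt/\mu$ and all $j\geq(2/\delta)\log t$. On this event, an interval $(s-y,s]$ with $s\leq Tt$ can contain $j+1$ points $S_k$ only if $j\leq\max(y/\delta,(2/\delta)\log t)$.
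\end{proof}

\begin{Lemma}\label{kar}
Let $b=b(t)$ be regularly varying of index $\gamma>0$, and let $t\,\Prob\{\xi>b(t)\}\to 0$. Then, as $t\to\infty$,

\noindent {\rm (a)} $t\,\E(\xi\wedge b)^p=o(b^p)$ if $p\gamma>1$;

\noindent {\rm (b)} $t\,\E(\xi-b)^+=o(b)$ if $\gamma<1$;

\noindent {\rm (c)} $\E(\xi\wedge b)^2=o(t^\delta)$ for all $\delta>0$ if $\gamma=1/2$.
\end{Lemma}

\begin{proof}
Let $b^\leftarrow$ be an asymptotic inverse of $b$. It is regularly varying of index $1/\gamma$ \cite[Theorem 1.5.12]{BGT}. Since $b(b^\leftarrow(x)/2)\leq x$ for large $x$, we have $\Prob\{\xi>x\}=o(1/b^\leftarrow(x))$. Parts (a) and (b) follow by applying Karamata's theorem \cite[Propositions 1.5.8 and 1.5.10]{BGT} to $\int_0^bx^{p-1}\Prob\{\xi>x\}\dd x$ and $\int_b^\infty\Prob\{\xi>x\}\dd x$. Part (c) holds because $\Prob\{\xi>x\}=O(x^{-2+\delta})$ for all $\delta>0$ when $\gamma=1/2$.
\end{proof}

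\end{document}
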